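\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Polish modules and prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal uncountable Polish modules, under continuous linear injections, over an arbitrary countable ring. They are in bijection with the strongly prime ideals of the ring. We also characterize the countable rings for which the countable basis theorem of Frisch and Shinko holds. For a countable commutative ring $R$, we obtain that
\begin{enumerate}
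\item[---] the uncountable Polish $R$-modules have a countable basis if and only if $R$ is Noetherian;

\item[---] in that case, the embeddability order determines the Zariski spectrum of $R$.
\end{enumerate}
In answer to a question of Frisch and Shinko, we show that there is a greatest Polish module over every locally compact Polish ring, and that over a separable complete valued field there is one only if the field is locally compact.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

\subsection{Background and outline of the results}
We investigate how the ideals of a ring are reflected in the continuous linear injections among its Polish modules. Frisch and Shinko \cite{FS} found a countable basis for the uncountable Polish modules over a countable left Noetherian ring. Hu and Solecki \cite{HS} showed that much lies above this basis already over subrings of $\mathbb Q$. Here we impose no chain condition. We find the minimal uncountable Polish modules over an arbitrary countable ring, and we determine exactly when a countable basis exists. We also solve the problem of the existence of a greatest Polish module \cite[Problem~4.1]{FS} for locally compact rings and for complete valued fields.

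The following part of Corollary~\ref{C:comm} can be read without preparation. The forward implication comes from \cite{FS}, and the converse is new.

\smallskip
\noindent {\em A countable commutative ring $R$ is Noetherian if and only if there are uncountable Polish $R$-modules $M_0, M_1,\dots$ such that every uncountable Polish $R$-module receives a continuous linear injection from some $M_n$.}
\smallskip

We turn to the definitions. Let $R$ be a Polish ring, not necessarily commutative. Countable rings are taken with the discrete topology. A {\bf Polish $R$-module} is a left $R$-module with a Polish topology for which addition, negation, and scalar multiplication are continuous. An {\bf embedding} is a continuous linear injection, and we write
\[
L\sqsubseteq M
\]
if there is an embedding of $L$ into $M$. A {\bf basis} is a family of uncountable Polish $R$-modules such that, for each uncountable Polish $R$-module $M$, some member of the family embeds into $M$. An uncountable Polish $R$-module $M$ is {\bf minimal} if $M\sqsubseteq L$ for each uncountable $L\sqsubseteq M$. Two modules are {\bf compatible} if some uncountable Polish $R$-module embeds into both.

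Let $R$ be countable. For each proper two-sided ideal $I$, an uncountable Polish $R$-module $\ell^1(R/I)$ of sequences in $R/I$ was defined in \cite{FS}; see Section~\ref{Su:cov}. By \cite[Theorem~1.2]{FS},

\smallskip
\noindent {\em if $R$ is left Noetherian, then the modules $\ell^1(R/I)$ form a countable basis.}
\smallskip

\noindent For principal ideal domains, this basis was reduced in \cite[Theorem~4.2]{FS} to an antichain indexed by the prime ideals. Above the basis, \cite[Theorem~1.1]{HS} gives the following.

\smallskip
\noindent {\em If $R\not={\mathbb Z}$ is a subring of $\mathbb Q$, then there are uncountable Polish $R$-modules $V_x\sqsubseteq {\mathbb R}$, for $x\subseteq \N$, such that $V_x\sqsubseteq V_y$ precisely when $x\setminus y$ is finite.}
\smallskip

\noindent Polish modules over arbitrary countable rings were studied by Herzog, Paolini, and Shelah \cite{HPS}, whose results concern direct sum decompositions rather than $\sqsubseteq$.

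Two notions are needed to describe what happens over a general ring. A proper two-sided ideal $P$ is {\bf strongly prime} if each two-sided ideal $J\supsetneq P$ contains a finite set $F$ such that
\[
Fr\subseteq P\;\Longrightarrow\; r\in P,\;\hbox{ for all }r\in R.
\]
This says that $R/P$ is right strongly prime in the sense of Handelman and Lawrence \cite{HL}. For commutative rings and for left Noetherian rings, the strongly prime ideals are just the prime ideals. A {\bf cover} of $\ell^1(R/I)$ is a module $\ell^1(R)/K$, where $K$ is an open submodule of the kernel of the quotient map $\ell^1(R)\to\ell^1(R/I)$. So a cover is an extension of $\ell^1(R/I)$ by a countable discrete module.

\begin{theorem}\label{T:A}
Let $R$ be a countable ring, and let $M$ be an uncountable Polish $R$-module.
\begin{enumerate}
\item[(i)] For some strongly prime ideal $P$, a cover of $\ell^1(R/P)$ embeds into $M$.

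\item[(ii)] $M$ is minimal if and only if it is bi-embeddable with $\ell^1(R/P)$ for a strongly prime ideal $P$. This ideal is then unique.

\item[(iii)] If no minimal module embeds into $M$, then there are uncountable Polish $R$-modules $M_x\sqsubseteq M$, for infinite $x\subseteq\N$, such that
\begin{enumerate}
\item[---] $M_x\sqsubseteq M_y$ if and only if $x\setminus y$ is finite;

\item[---] $M_x$ and $M_y$ are compatible if and only if $x\cap y$ is infinite.
\end{enumerate}
\end{enumerate}
\end{theorem}

The family in (iii) is ordered like the family $V_x$ of \cite{HS}, but it contains continuum many pairwise incompatible modules, which is impossible over a Noetherian ring. The next theorem tells us when such families exist. Call a proper two-sided ideal $I$ {\bf almost finitely generated} if there are $c\in R\setminus I$ and a finite set $F\subseteq I$ with
\begin{equation}\label{E:afg}
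Ic\subseteq RF,
\end{equation}
where $RF$ is the left ideal generated by $F$. For a prime ideal $I$ of a commutative ring, this is $S$-finiteness in the sense of Anderson and Dumitrescu \cite{AD} with $S=R\setminus I$.

\begin{theorem}\label{T:B}
The following conditions on a countable ring $R$ are equivalent.
\begin{enumerate}
\item[(i)] There is a countable basis.

\item[(ii)] There is a basis of cardinality less than $2^{\aleph_0}$.

\item[(iii)] The minimal modules form a basis.

\item[(iv)] Each proper two-sided ideal of $R$ is almost finitely generated.

\item[(v)] Each strongly prime ideal of $R$ is almost finitely generated.
\end{enumerate}
\end{theorem}

Condition (iv) holds, with $c=1$, in left Noetherian rings. It also holds in all simple rings, Noetherian or not. In the commutative case we get the following.

\begin{corollary}\label{C:comm}
Let $R$ be a countable commutative ring.
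\begin{enumerate}
\item[(i)] The map $P\mapsto \ell^1(R/P)$ induces a bijection between $\Spec R$ and the bi-embeddability classes of minimal modules.

\item[(ii)] There is a countable basis if and only if $R$ is Noetherian.

\item[(iii)] There is a one-element basis if and only if $R$ is local and Artinian.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{C:comm} from Theorems~\ref{T:A} and \ref{T:B}]
Point (i) is Theorem~\ref{T:A}(ii). For (ii), we need to see that $R$ is Noetherian if all its proper ideals are almost finitely generated. This is a form of Cohen's argument \cite{Co}; compare \cite{AD}. Suppose that $R$ is not Noetherian. Let $I$ be maximal among the ideals that are not finitely generated, and take $c$ and $F$ as in \eqref{E:afg}. By maximality, $I+Rc=RF'+Rc$ for a finite $F'\subseteq I$. Then $I=RF'+Jc$, where $J=\{r\mid rc\in I\}\supseteq I$. If $J=I$, then $F\cup F'$ generates $I$. If $J\not=I$, then $J$ is finitely generated, and hence so is $I$. Both cases are contradictory.

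By (i), (ii), and Theorem~\ref{T:B}(iii), a one-element basis exists exactly when $R$ is Noetherian and has a single prime ideal. This gives (iii).
\end{proof}

The order also encodes the topology of the spectrum. Let ${\mathcal P}_R$ be the partial order induced by $\sqsubseteq$ on the bi-embeddability classes of uncountable Polish $R$-modules. The next theorem is analogous to Gabriel's reconstruction of a Noetherian scheme from its category of sheaves \cite{Ga}, with an abstract partial order in place of a category.

\begin{theorem}\label{T:C}
Let $R$ and $S$ be countable commutative rings such that ${\mathcal P}_R$ and ${\mathcal P}_S$ are isomorphic. If $R$ is Noetherian, then so is $S$, and $\Spec R$ and $\Spec S$ are homeomorphic in their Zariski topologies.
\end{theorem}

In particular, ${\mathcal P}_R$ determines the Krull dimension of a countable commutative Noetherian ring $R$.

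Finally, we consider the top of the order. A greatest Polish $R$-module was known to exist for $R={\mathbb R}$, by Kalton \cite{Ka}, and for $R={\mathbb Z}$, by Shkarin \cite{Sh}. Problem~4.1 of \cite{FS} asks about a general Polish ring. The answer is affirmative for locally compact rings, which are the setting of \cite{FS}, and negative in general.

\begin{theorem}\label{T:D}
\begin{enumerate}
\item[(i)] If $R$ is a locally compact Polish ring, then there is a Polish $R$-module that contains an isomorphic copy of every Polish $R$-module as a closed submodule.

\item[(ii)] Let $K$ be a separable complete valued field. There is a Polish $K$-vector space into which all Polish $K$-vector spaces embed if and only if $K$ is locally compact.
\end{enumerate}
\end{theorem}

Thus Kalton's theorem holds over ${\mathbb Q}_p$ and fails over ${\mathbb C}_p$ and ${\mathbb Q}((t))$. We do not characterize all Polish rings that have a greatest module.

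In Section~\ref{S:2}, we attach a strongly prime ideal to each uncountable Polish module and use it to embed a cover. In Section~\ref{S:3}, we introduce an invariant of elements that is preserved by embeddings and yields incompatible modules. Theorems~\ref{T:A} and \ref{T:B} are deduced in Section~\ref{S:4}. Sections~\ref{S:5} and \ref{S:6} contain the proofs of Theorems~\ref{T:C} and \ref{T:D}.

\subsection{Conventions}
We let $\N=\{0,1,2,\dots\}$. Rings have a unit $1\not=0$, and {\em ideal} means two-sided ideal. Until Section~\ref{S:6}, $R$ is a countable ring. For an $R$-module $M$ and $F\subseteq R$, set
\[
M[F]=\{m\in M\mid rm=0\hbox{ for all }r\in F\}.
\]
If $M$ is Polish, this is a closed subgroup of $M$. It is a submodule if $F$ is an ideal.

A {\bf norm} on an abelian Polish group is a function $\|m\|=d(m,0)$, where $d$ is a compatible invariant metric. Such metrics exist and are complete \cite[1.1.1, 1.2.2]{BK}. We use without mention that countable Polish groups are discrete, that closed subgroups of uncountable index are nowhere dense, and that quotients of abelian Polish groups by closed subgroups are Polish.

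\section{Covers and attached ideals}\label{S:2}

The main result of this section is Proposition~\ref{P:cover}, which embeds a cover into a given module. The covers are described in Section~\ref{Su:cov}, and the relevant ideal is found in Section~\ref{Su:att}.

\subsection{The modules $\ell^1(R/I)$ and their covers}\label{Su:cov}

By \cite[Section~3]{FS}, there is a function $|\cdot|\colon R\to\N$, vanishing only at $0$, such that
\[
|-r|=|r|,\quad |r+s|\leq |r|+|s|,\quad |rs|\leq |r|\,|s|,
\]
and each set $\{r\mid |r|\leq n\}$ is finite. We fix such a function. The Polish $R$-module $\ell^1(R)$ consists of all sequences $\bar r=(r_k)\in R^{\N}$ with
\[
\|\bar r\|=\sum_k \frac{|r_k|}{k!}<\infty.
\]
For a proper ideal $I$, the set $\ell^1(I)=\ell^1(R)\cap I^{\N}$ is a closed submodule, and
\[
\ell^1(R/I)=\ell^1(R)/\ell^1(I).
\]
We view the elements of $\ell^1(R/I)$ as sequences in $R/I$. The covers of $\ell^1(R/I)$ are the Polish modules $\ell^1(R)/K$ with $K$ an open submodule of $\ell^1(I)$.

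The characteristic sequence $\chi_x$ of any $x\subseteq\N$ is in $\ell^1(R)$. For $r\notin I$, the sequences $r\chi_x$ are pairwise distinct modulo $\ell^1(I)$. Therefore,
\begin{equation}\label{E:ann}
r\,\ell^1(R/I)\hbox{ is uncountable if }r\notin I,\hbox{ and it is }\{0\}\hbox{ if }r\in I.
\end{equation}

Put
\[
B_k=\{r\in R\mid |r|\leq k!\}\cup\{1\}\;\hbox{ and }\; I_k=I\cap B_k.
\]
The sets $B_k$ are finite and increase to $R$. For $\bar r\in\ell^1(R)$, we have $|r_k|/k!\to0$, so, for all large $n$,
\begin{equation}\label{E:large}
r_k\in B_n\hbox{ for }k<n,\;\hbox{ and }\; r_k\in B_k\hbox{ for }k\geq n.
\end{equation}
Also, for each $n$,
\begin{equation}\label{E:small}
\|\bar r\|<\frac{1}{n!}\;\Longrightarrow\;\big(r_k\in B_k\hbox{ for all }k,\hbox{ and }r_k=0\hbox{ for }k\leq n\big).
\end{equation}

\subsection{Attached ideals}\label{Su:att}

We first record that a strongly prime ideal $P$ is prime, that is,
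\begin{equation}\label{E:prime}
rRs\subseteq P\hbox{ and }r\notin P\;\Longrightarrow\; s\in P.
\end{equation}
To see this, apply the definition to $J=P+RrR$, which satisfies $Js\subseteq P$. Conversely, let $P$ be prime and let $J\supsetneq P$. If $R$ is commutative, then any single element of $J\setminus P$ provides the required set $F$. If $R$ is left Noetherian, then any finite $F$ with $J=RF$ does.

Let $M$ be a Polish $R$-module. We say that a proper ideal $I$ is {\bf attached to} $M$ if
\[
rM[F]\hbox{ is uncountable, for all finite }F\subseteq I\hbox{ and all }r\in R\setminus I.
\]
This is modeled on the strong Krull primes of commutative algebra, see \cite{IR}, with ``non-zero'' replaced by ``uncountable.'' Countable sets are disregarded in a similar way in the unlimited theories of \cite{HPS}.

Call an ideal $J$ {\bf large for} $M$ if $M[F]$ is uncountable for each finite $F\subseteq J$. If $M$ is uncountable, then $\{0\}$ is large for $M$, the ideal $R$ is not, and the union of a chain of large ideals is large. So there is a maximal large ideal, and it is proper. The next lemma takes the place of the ascending chain condition.

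\begin{lemma}\label{L:max}
Let $P$ be maximal among the ideals that are large for $M$. Then $P$ is attached to $M$, and $P$ is strongly prime.
\end{lemma}

\begin{proof}
Suppose that $F\subseteq P$ is finite, $r\notin P$, and $rM[F]$ is countable. We contradict the maximality of $P$ by showing that $P+RrR$ is large. Let $G\subseteq P+RrR$ be finite. There are finite sets $F'\subseteq P$ and $T\subseteq R$ such that
\[
G\subseteq F'+\sum_{s\in T}Rrs.
\]
The set $F''=F'\cup\{as\mid a\in F,\ s\in T\}$ is a finite subset of $P$, so $M[F'']$ is uncountable. If $m\in M[F'']$ and $s\in T$, then $sm\in M[F]$. Hence the group homomorphism
\[
M[F'']\ni m\mapsto (rsm)_{s\in T}\in \big(rM[F]\big)^T
\]
has countable range. Its kernel is therefore uncountable, and it is contained in $M[G]$. So $P+RrR$ is large, and we conclude that $P$ is attached to $M$.

Now let $J\supsetneq P$ be an ideal. As $J$ is not large, there is a finite $F\subseteq J$ with $M[F]$ countable. Suppose that $Fr\subseteq P$. The set $rM[Fr]$ is contained in $M[F]$, so it is countable. Since $P$ is attached to $M$, this gives $r\in P$.
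\end{proof}

\subsection{Embedding a cover}\label{Su:emb}

Let $I$ be attached to $M$, and fix a norm on $M$. We sum a rapidly decreasing sequence of generic elements, as in the proof of \cite[Theorem~5.3]{FS}. The difference is that the $k$-th element is annihilated only by a finite part of $I$. Consequently, a later term with coefficient in $I$ could cancel an earlier term, and we have to prevent this.

There are only countably many sets $rM[F]$ with $r\in R$ and $F\subseteq R$ finite. So we can fix a countable submodule $C$ of $M$ such that
\begin{equation}\label{E:C}
rM[F]\subseteq C,\hbox{ whenever }F\hbox{ is finite and }rM[F]\hbox{ is countable.}
\end{equation}
Given $m_0,\dots,m_{k-1}\in M$, let
\[
S_k=\Big\{\sum_{i<k}r_im_i\;\Big|\; r_0,\dots,r_{k-1}\in B_k\Big\},
\]
and let $\eta_k>0$ be the minimum of $1$ and the norms of the non-zero elements of the finite set $S_k$. Note that $S_k\subseteq S_{k+1}$, so $\eta_{k+1}\leq\eta_k$. A sequence $(F_k,m_k)_{k\in\N}$ is {\bf admissible} if, for each $k$, $F_k$ is a finite set with $I_k\subseteq F_k\subseteq I$ and
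\begin{enumerate}
\item[(a)] $m_k\in M[F_k]$;

\item[(b)] $rm_k\notin C+\sum_{i<k}Rm_i$, for each $r\in R$ such that $rM[F_k]$ is uncountable;

\item[(c)] $\|rm_k\|\leq 2^{-k-1}\eta_k$, for each $r\in B_k$.
\end{enumerate}

\begin{lemma}\label{L:step}
Given $m_0,\dots,m_{k-1}$ and any finite set $F_k$ with $I_k\subseteq F_k\subseteq I$, there is $m_k$ fulfilling (a)--(c).
\end{lemma}

\begin{proof}
We work in the Polish group $H=M[F_k]$. If $rH$ is uncountable, then $\{m\in H\mid rm=0\}$ is nowhere dense in $H$. The set of all $m\in H$ with $rm\in C+\sum_{i<k}Rm_i$ is a union of countably many cosets of this subgroup, so it is meager. Since $R$ is countable, (b) holds on a comeager subset of $H$. Since $B_k$ is finite, (c) holds on a neighborhood of $0$ in $H$. The lemma follows from the Baire category theorem.
\end{proof}

In particular, admissible sequences exist.

\begin{proposition}\label{P:cover}
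Let $I$ be attached to $M$, and let $(F_k,m_k)$ be admissible. Then
\[
f(\bar r)=\sum_k r_km_k
\]
defines a continuous linear map $f\colon\ell^1(R)\to M$ whose kernel is an open submodule of $\ell^1(I)$. So a cover of $\ell^1(R/I)$ embeds into $M$. If $IM=\{0\}$, then $\ell^1(R/I)\sqsubseteq M$.
\end{proposition}

\begin{proof}
If $r_k\in B_k$ for all $k\geq n$, then (c) gives
\begin{equation}\label{E:tail}
\sum_{k\geq n}\|r_km_k\|\leq 2^{-n}\eta_n.
\end{equation}
By \eqref{E:large} and \eqref{E:tail}, the series defining $f$ converges. The map $f$ is linear, and it is continuous by \eqref{E:small} and \eqref{E:tail}.

If $\bar r\in\ell^1(I)$ and $\|\bar r\|<1$, then $r_k\in I_k\subseteq F_k$ for all $k$, so $f(\bar r)=0$ by (a). If $IM=\{0\}$, then $f$ vanishes on all of $\ell^1(I)$. It remains to show that $f(\bar r)\not=0$ for $\bar r\notin\ell^1(I)$.

Fix such $\bar r$. Pick $n\geq 1$ so that \eqref{E:large} holds and $r_j\notin I$ for some $j<n$. Set
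\[
s=\sum_{k<n}r_km_k\in S_n.
\]
Since $I$ is attached to $M$, the set $r_jM[F_j]$ is uncountable. So there is a largest $l<n$ with $r_lM[F_l]$ uncountable. For $l<k<n$, we have $r_km_k\in C$ by (a) and \eqref{E:C}. If $s$ were $0$, we would get $r_lm_l\in C+\sum_{i<l}Rm_i$, contrary to (b). Thus $s\not=0$, and so $\|s\|\geq\eta_n$. By \eqref{E:tail}, $\|f(\bar r)-s\|<\eta_n$. Hence $f(\bar r)\not=0$.
\end{proof}

\section{Embeddings and non-embeddings}\label{S:3}

We now consider the case when an attached ideal $I$ annihilates only countably many elements of $M$. For an element $m$ of an arbitrary $R$-module, define its {\bf depth} by
\[
\delta(m)=\min\{n\mid I_nm\not=\{0\}\},
\]
with $\delta(m)=\infty$ if $Im=\{0\}$. Depth is preserved by linear injections. We separate modules by controlling the depths of their small elements.

\begin{theorem}\label{T:E}
Let $I$ be attached to a Polish $R$-module $M$, and assume that $M[I]$ is countable. Then there are uncountable Polish $R$-modules $M_x\sqsubseteq M$, for infinite $x\subseteq\N$, with the two properties listed in Theorem~\ref{T:A}(iii).
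\end{theorem}

\begin{proof}
Take $C$ as in \eqref{E:C} with, in addition, $M[I]\subseteq C$. We construct an admissible sequence $(F_k,m_k)$ together with natural numbers $d_0<d_1<\cdots$. Let $d_0=0$. Given $d_k\geq k$, set
\[
F_k=\{ar\mid a\in I_{d_k},\ r\in B_k\}.
\]
We have $I_k\subseteq F_k\subseteq I$, so Lemma~\ref{L:step} provides $m_k$. By (a),
\begin{equation}\label{E:low}
\delta(rm_k)>d_k,\;\hbox{ for }r\in B_k.
\end{equation}
If $r\notin I$, then $rm_k\notin C$ by (b), so $\delta(rm_k)$ is finite. We can therefore choose $d_{k+1}>d_k$ with
\begin{equation}\label{E:up}
\delta(rm_k)\leq d_{k+1},\;\hbox{ for }r\in B_k\setminus I.
\end{equation}
This completes the construction. The intervals $D_k=(d_k,d_{k+1}]$ are pairwise disjoint. Let $f$ be the map from Proposition~\ref{P:cover}.

\begin{claim*}
If $\|\bar r\|<1$ and $f(\bar r)\not=0$, then $\delta(f(\bar r))\in D_l$ for some $l$ with $r_l\not=0$.
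\end{claim*}

\noindent{\em Proof of Claim.}
By \eqref{E:small}, $r_k\in B_k$ for all $k$. So $r_km_k=0$ whenever $r_k\in I$. Since $f(\bar r)\not=0$, there is a least $l$ with $r_l\notin I$, and
\[
f(\bar r)=r_lm_l+\sum_{k>l}r_km_k.
\]
By \eqref{E:low} and \eqref{E:up}, $\delta(r_lm_l)\in D_l$. By \eqref{E:low}, each $r_km_k$ with $k>l$ is annihilated by $I_{d_{l+1}}$. By continuity, so is their sum. It follows that $\delta(f(\bar r))=\delta(r_lm_l)$, and the claim is proved.

\smallskip

For infinite $x\subseteq\N$, let
\[
\begin{split}
A^0_x&=\{\bar r\in\ell^1(R)\mid r_k=0\hbox{ for all }k\notin x\},\\
A_x&=\{\bar r\in\ell^1(R)\mid r_k=0\hbox{ for all but finitely many }k\notin x\}.
\end{split}
\]
The module $A_x$ is the direct sum of the closed submodule $A^0_x$ of $\ell^1(R)$ and a countable module. We give the second summand the discrete topology. This makes $A_x$ a Polish module in which $A^0_x$ is open, and the inclusion $A_x\to\ell^1(R)$ is continuous. Define
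\[
M_x=A_x/(A_x\cap\ker f),
\]
and identify $M_x$, as an abstract module, with $f(A_x)$. The inclusion $M_x\to M$ is an embedding. The elements $f(\chi_z)$, for $z\subseteq x$, are pairwise distinct because $\ker f\subseteq\ell^1(I)$. So $M_x$ is uncountable.

If $x\setminus y$ is finite, then $A_x\subseteq A_y$. This inclusion is continuous since $A^0_{x\cap y}$ is open in $A_x$. Thus $M_x\sqsubseteq M_y$. In particular, if $x\cap y$ is infinite, then $M_{x\cap y}$ witnesses that $M_x$ and $M_y$ are compatible.

Conversely, suppose that $L$ is an uncountable Polish module and that $g\colon L\to M_x$ and $h\colon L\to M_y$ are embeddings. Fix $n$. The set
\[
O_x=f\big(\{\bar r\in A^0_x\mid \|\bar r\|<1/n!\}\big)
\]
is a neighborhood of $0$ in $M_x$. By the claim and \eqref{E:small}, the depth of each non-zero element of $O_x$ lies in $D_l$ for some $l\in x$ with $l>n$. The same holds with $y$ in place of $x$. As $L$ is not discrete, there is $z\in L\setminus\{0\}$ with $g(z)\in O_x$ and $h(z)\in O_y$. Since
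\[
\delta(g(z))=\delta(z)=\delta(h(z))
\]
and the intervals $D_l$ are disjoint, there is $l\in x\cap y$ with $l>n$. As $n$ was arbitrary, $x\cap y$ is infinite.

Finally, if $x\setminus y$ is infinite, then $M_{x\setminus y}$ embeds into $M_x$ and is not compatible with $M_y$. Hence $M_x\not\sqsubseteq M_y$.
\end{proof}

Each ideal for which \eqref{E:afg} fails gives rise to a module that contains none of the modules $\ell^1(R/P)$.

\begin{proposition}\label{P:bad}
Let $I$ be a proper ideal that is not almost finitely generated. There is a cover $E$ of $\ell^1(R/I)$ such that $\ell^1(R/P)\not\sqsubseteq E$ for every proper ideal $P$.
\end{proposition}

\begin{proof}
Let
\[
K=\{\bar r\in\ell^1(R)\mid r_k\in RI_k\hbox{ for all }k\}.
\]
This is a submodule of $\ell^1(I)$. By \eqref{E:small}, it contains all $\bar r\in\ell^1(I)$ with $\|\bar r\|<1$, so it is open in $\ell^1(I)$. Let $E=\ell^1(R)/K$, and let $E_0=\ell^1(I)/K$. Then $E_0$ is countable and $IE\subseteq E_0$.

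If $\bar r+K\in E[I]$, then $Ir_k\subseteq RI_k$ for each $k$. Since $I_k$ is finite and $I$ is not almost finitely generated, each $r_k$ is in $I$. Thus $E[I]\subseteq E_0$.

Suppose that $\ell^1(R/P)\sqsubseteq E$. For $a\in I$, the set $aE$ is countable, and hence so is $a\,\ell^1(R/P)$. By \eqref{E:ann}, $I$ annihilates $\ell^1(R/P)$. So the uncountable module $\ell^1(R/P)$ embeds into the countable module $E[I]$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{T:A} and \ref{T:B}}\label{S:4}

Both proofs use the following lemma.

\begin{lemma}\label{L:alt}
Let $P$ be maximal among the ideals that are large for $M$. If $M[P]$ is uncountable, then $\ell^1(R/P)\sqsubseteq M$.
\end{lemma}

\begin{proof}
The ideal $P$ is large for the Polish module $M[P]$, and each ideal that is large for $M[P]$ is large for $M$. So $P$ is maximal among the ideals that are large for $M[P]$. By Lemma~\ref{L:max}, $P$ is attached to $M[P]$. Since $P$ annihilates $M[P]$, Proposition~\ref{P:cover} gives $\ell^1(R/P)\sqsubseteq M[P]$.
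\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Point (i) follows from Lemma~\ref{L:max} and Proposition~\ref{P:cover}.

Next we show that $\ell^1(R/P)$ is minimal if $P$ is strongly prime. Let $L\sqsubseteq\ell^1(R/P)$ be uncountable. As $PL=\{0\}$, the ideal $P$ is large for $L$. If $J\supsetneq P$ is an ideal, take a finite $F\subseteq J$ as in the definition of strong primeness. No non-zero element of $R/P$ is annihilated by $F$. Hence $L[F]=\{0\}$, and $J$ is not large for $L$. So $P$ is a maximal large ideal for $L$, and $\ell^1(R/P)\sqsubseteq L$ by Lemma~\ref{L:alt}.

Now let $M$ be any uncountable Polish module, and let $P$ be a maximal large ideal for $M$. By Lemma~\ref{L:max}, $P$ is strongly prime and attached to $M$. There are two cases.
\begin{enumerate}
\item[---] If $M[P]$ is uncountable, then the minimal module $\ell^1(R/P)$ embeds into $M$ by Lemma~\ref{L:alt}.

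\item[---] If $M[P]$ is countable, then Theorem~\ref{T:E} provides the family $M_x$.
\end{enumerate}
This proves (iii). In the second case, two incompatible uncountable modules embed into $M$, so $M$ is not minimal. Therefore, a minimal $M$ falls under the first case and is bi-embeddable with $\ell^1(R/P)$. Bi-embeddable modules have the same annihilator, so $P$ is unique by \eqref{E:ann}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v) are obvious.

(ii)$\Rightarrow$(iii) If (iii) fails, apply Theorem~\ref{T:A}(iii) and let $x$ range over an almost disjoint family of cardinality $2^{\aleph_0}$. We get $2^{\aleph_0}$ pairwise incompatible uncountable modules. No member of a basis embeds into two of them, so (ii) fails.

(iii)$\Rightarrow$(iv) If (iv) fails, then, by Theorem~\ref{T:A}(ii), no minimal module embeds into the uncountable module $E$ from Proposition~\ref{P:bad}.

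(v)$\Rightarrow$(i) Let $M$ be an uncountable Polish module, and let $P$ be a maximal large ideal for $M$. By Lemma~\ref{L:max} and (v), there are $c\notin P$ and a finite $F\subseteq P$ with $Pc\subseteq RF$. The set $cM[F]$ is annihilated by $P$, and it is uncountable because $P$ is attached to $M$. By Lemma~\ref{L:alt}, $\ell^1(R/P)\sqsubseteq M$. So the modules $\ell^1(R/P)$ with $P$ strongly prime form a basis.

It remains to count them. If $P$ is strongly prime and $c$ and $F$ are as above, then, by \eqref{E:prime},
\[
P=\{r\in R\mid rRc\subseteq RF\}.
\]
Thus $P$ is determined by the pair $(c,F)$, and there are countably many such pairs.
\end{proof}

\section{Proof of Theorem~\ref{T:C}}\label{S:5}

Corollary~\ref{C:comm} identifies $\Spec R$, as a set, with the set of minimal elements of ${\mathcal P}_R$. We show that inclusion between prime ideals can be expressed through upper bounds of sequences. The following lemma will let us form such upper bounds.

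\begin{lemma}\label{L:lip}
There are constants $c_r$, for $r\in R$, such that each Polish $R$-module has a norm with $\|rm\|\leq c_r\|m\|$ for all $r$ and $m$.
\end{lemma}

\begin{proof}
Fix $w\colon R\to(0,1)$ with $\sum_r w(r)\leq 1/2$. For a finite sequence $u=(r_1,\dots,r_j)$ in $R$, write $w(u)=w(r_1)\cdots w(r_j)$ and $um=r_1\cdots r_jm$. The empty sequence has weight $1$ and acts as the identity. Then $\sum_u w(u)\leq 2$. Starting with any norm $\|\cdot\|_0$ on the module, let
\[
\|m\|=\sum_u w(u)\min\big(1,\|um\|_0\big).
\]
This function is symmetric and subadditive, it dominates $\min(1,\|m\|_0)$, and it is continuous as the sum of a uniformly convergent series. So it is a norm. Appending $r$ to the sequences $u$ shows that $w(r)\|rm\|\leq\|m\|$.
\end{proof}

\begin{proposition}\label{P:spec}
Let $R$ be commutative and Noetherian, and let $P$ and $Q$ be prime ideals. Then $P\subseteq Q$ if and only if there is a sequence $(M_n)$ of uncountable Polish $R$-modules such that
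\begin{enumerate}
\item[(i)] each minimal module that embeds into some $M_n$ is bi-embeddable with $\ell^1(R/Q)$;

\item[(ii)] $\ell^1(R/P)\sqsubseteq M$, for each Polish $R$-module $M$ with $M_n\sqsubseteq M$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $P\subseteq Q$. Let $A$ be the localization of $R/P$ at $Q/P$, and let $\mathfrak m$ be its maximal ideal. For $n\geq 1$, let $J_n$ be the preimage of ${\mathfrak m}^n$ under the natural map $R\to A$. The kernel of this map is $P$. Krull's intersection theorem \cite[Chapter~10]{AM} states that the powers of the maximal ideal of a Noetherian local ring intersect in $\{0\}$. Hence
\begin{equation}\label{E:krull}
\bigcap_n J_n=P.
\end{equation}
Set $M_n=\ell^1(R/J_n)$.

To check (i), suppose that $Q'$ is prime and $\ell^1(R/Q')\sqsubseteq M_n$. The ideal $Q^n$ annihilates $M_n$, so $Q^n\subseteq Q'$, and therefore $Q\subseteq Q'$. Each $s\notin Q$ is invertible in $A$, so it acts injectively on $R/J_n$, hence on $M_n$, and hence on $\ell^1(R/Q')$. Thus $s\notin Q'$. It follows that $Q'=Q$, and (i) holds by Corollary~\ref{C:comm}(i).

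To check (ii), let all $M_n$ embed into $M$. Their images lie in $M[P]$. If $r\notin P$, then $r\notin J_n$ for some $n$ by \eqref{E:krull}, so $rM[P]$ is uncountable by \eqref{E:ann}. Thus $P$ is attached to $M[P]$, and $\ell^1(R/P)\sqsubseteq M$ by Proposition~\ref{P:cover}.

Now assume that there is $s\in P\setminus Q$, and let $(M_n)$ be a sequence satisfying (i). We show that (ii) fails. Consider the closed submodule $M_n[s]=M_n[\{s\}]$. If it were uncountable, then, by Theorem~\ref{T:B}, some minimal module would embed into it. By (i), $s$ would then annihilate $\ell^1(R/Q)$, which is false. So $M_n[s]$ is countable and hence discrete.

Give each $M_n$ a norm as in Lemma~\ref{L:lip}. After multiplying this norm by a constant, we can assume that all non-zero elements of $M_n[s]$ have norm at least $1$. Let
\[
M=\Big\{(m_n)\in\prod_n M_n\;\Big|\; \sum_n\|m_n\|<\infty\Big\},
\]
with the norm given by the displayed sum. This is an abelian Polish group, and it is a Polish $R$-module because the constants $c_r$ do not depend on $n$. Each $M_n$ embeds into $M$. An element of $M[s]$ has only finitely many non-zero coordinates, so $M[s]$ is countable. Since $s$ annihilates $\ell^1(R/P)$, we get $\ell^1(R/P)\not\sqsubseteq M$.
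\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
The existence of a countable basis is a property of the partial order. So $S$ is Noetherian by Corollary~\ref{C:comm}(ii). An isomorphism ${\mathcal P}_R\to{\mathcal P}_S$ preserves minimal elements, so it induces a bijection $\Spec R\to\Spec S$ by Corollary~\ref{C:comm}(i). The condition in Proposition~\ref{P:spec} refers only to the order. Therefore, this bijection and its inverse preserve inclusion. For a Noetherian ring, the closed subsets of the spectrum are the finite unions of sets of the form $\{Q\mid P\subseteq Q\}$ with $P$ prime. So the bijection is a homeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{T:D}}\label{S:6}

In this section, rings need not be countable. For (i), we apply the standard coinduction construction to the group given by the following theorem of Shkarin \cite{Sh}.

\smallskip
\noindent {\em There is an abelian Polish group $A$ such that each abelian Polish group is topologically isomorphic to a subgroup of $A$.}
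\smallskip

\begin{proof}[Proof of Theorem~\ref{T:D}(i)]
Let $U$ be the group of all continuous additive maps $\phi\colon R\to A$, with the topology of uniform convergence on compact sets. As $R$ is locally compact and Polish, $U$ is a Polish group. The formula
\[
(r\phi)(s)=\phi(sr)
\]
makes $U$ a left $R$-module. Suppose that $r_n\to r$ and $\phi_n\to\phi$, and let $C\subseteq R$ be compact. We have
\[
(r_n\phi_n-r\phi)(s)=(\phi_n-\phi)(sr_n)+\phi\big(s(r_n-r)\big).
\]
Both terms on the right tend to $0$ uniformly in $s\in C$. For the first one, note that all the products $sr_n$ lie in a single compact set. For the second one, note that $s(r_n-r)\to0$ uniformly in $s\in C$. So $U$ is a Polish $R$-module.

Given a Polish $R$-module $M$, fix an isomorphism $\iota$ of the topological group $M$ with a subgroup of $A$. For $m\in M$, define $\phi_m\in U$ by $\phi_m(s)=\iota(sm)$. The map $m\mapsto\phi_m$ is linear. It is continuous, since $m_n\to0$ implies $sm_n\to0$ uniformly for $s$ in a compact set. It is a homeomorphism onto its image, since $\phi_m(1)=\iota(m)$. The image is a Polish subgroup of $U$, so it is closed.
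\end{proof}

For (ii), we construct continuum many normed spaces and show that only countably many of them embed into any given Polish vector space. The final counting step is of the kind used in the proof that there is no separable universal ${\rm II}_1$ factor \cite{Oz}.

\begin{proof}[Proof of Theorem~\ref{T:D}(ii)]
In view of (i), we assume that $K$ is not locally compact. Then the absolute value of $K$ is non-trivial and, by Ostrowski's theorem, non-Archimedean. Moreover, the residue field is infinite or the value group is dense, as otherwise the unit ball would be compact. So, for each $n\geq1$, there are $t_{n,j}\in K$, for $j\in\N$, with
\begin{equation}\label{E:sep}
|t_{n,j}|\leq1\;\hbox{ and }\;|t_{n,j}-t_{n,j'}|\geq 2^{-1/n}\hbox{ for }j\not=j'.
\end{equation}
Indeed, take representatives of distinct residue classes in the first case, and elements with distinct absolute values in $[2^{-1/n},1]$ in the second.

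Let $E$ be the $K$-vector space with a basis consisting of $v$ and $e_{n,i}$, for $0\leq i<n$. For $x\subseteq\N$, set
\[
a_{n,j}=\sum_{i<n}t_{n,j}^{\,i}\,e_{n,i}\quad\hbox{ and }\quad
b^x_{n,j}=\begin{cases}a_{n,j}+v,&\hbox{ if }j\in x,\\ a_{n,j},&\hbox{ if }j\notin x.\end{cases}
\]
For $z\in E$, let $q_x(z)$ be the infimum of the numbers
\begin{equation}\label{E:cost}
|\mu|+\sum_{n,i}|\mu_{n,i}|+\sum_{n,j}\frac{|\lambda_{n,j}|}{n}
\end{equation}
over all representations of $z$ as a finite sum
\[
z=\mu v+\sum_{n,i}\mu_{n,i}e_{n,i}+\sum_{n,j}\lambda_{n,j}b^x_{n,j}.
\]
The function $q_x$ is subadditive, $q_x(\lambda z)=|\lambda|q_x(z)$, and $q_x(b^x_{n,j})\leq 1/n$.

\begin{claim*}
$q_x(v)\geq 1/4$.
\end{claim*}

\noindent{\em Proof of Claim.}
Fix a representation of $v$. We show that \eqref{E:cost} is at least $1/4$. Comparing the coefficients of $v$ and using the ultrametric inequality, we see that $|\mu|\geq1$ or $|\lambda_{n,j}|\geq1$ for some $n$ and $j$. We can assume the latter. Fix such $n$, and choose $j_0$ so that $\rho=|\lambda_{n,j_0}|\geq 1$ is the largest of the numbers $|\lambda_{n,j}|$, $j\in\N$. Let
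\[
T=\{j\mid |\lambda_{n,j}|>\rho/4\}.
\]
If $T$ has more than $n$ elements, then the last sum in \eqref{E:cost} is at least $1/4$. Otherwise, the polynomial
\[
p(t)=\prod_{j\in T\setminus\{j_0\}}(t-t_{n,j})
\]
has the form $\sum_{i<n}p_it^i$ with $|p_i|\leq1$. Comparing the coefficients of $e_{n,i}$, we get $\mu_{n,i}=-\sum_j\lambda_{n,j}t_{n,j}^{\,i}$, and therefore
\[
-\sum_{i<n}p_i\mu_{n,i}=\sum_j\lambda_{n,j}\,p(t_{n,j}).
\]
On the right, the term with $j=j_0$ has absolute value at least $\rho/2$ by \eqref{E:sep}. The other terms with $j\in T$ vanish, and those with $j\notin T$ have absolute value at most $\rho/4$. By the ultrametric inequality, $|\mu_{n,i}|\geq\rho/2\geq 1/2$ for some $i$. The claim follows.

\smallskip

Let $W_x$ be the completion of $E/\{z\mid q_x(z)=0\}$ with respect to $q_x$. It is a Polish $K$-vector space, and the image of $v$ in it is non-zero. Suppose that $Z$ is a Polish $K$-vector space and that $W_x\sqsubseteq Z$ for uncountably many $x$. For these $x$, let $f_x\colon E\to Z$ be the composition of the natural map $E\to W_x$ with an embedding. Fix a norm on the additive group of $Z$.

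Each $f_x$ is continuous with respect to $q_x$, and $f_x(v)\not=0$. So there are a rational $\epsilon>0$, a number $n$, and an uncountable family $\mathcal X$ of subsets of $\N$ such that
\begin{equation}\label{E:pig}
\|f_x(v)\|>3\epsilon\;\hbox{ and }\;\|f_x(b^x_{n,j})\|<\epsilon,\;\hbox{ for all }x\in{\mathcal X}\hbox{ and }j\in\N.
\end{equation}
By continuity of scalar multiplication, there are $\pi\in K\setminus\{0\}$ and a neighborhood $O$ of $0$ in $Z$ such that $\|t\pi z\|<\epsilon/n$ whenever $|t|\leq1$ and $z\in O$. The set $\pi O$ is a neighborhood of $0$, and $Z^n$ is separable. So there are distinct $x,y\in\mathcal X$ with
\[
f_x(e_{n,i})-f_y(e_{n,i})\in\pi O,\;\hbox{ for all }i<n.
\]
It follows that $\|f_x(a_{n,j})-f_y(a_{n,j})\|<\epsilon$ for all $j$. Interchanging $x$ and $y$ if necessary, we find $j\in x\setminus y$. Then
\[
f_x(v)=f_x(b^x_{n,j})-\big(f_x(a_{n,j})-f_y(a_{n,j})\big)-f_y(b^y_{n,j}).
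\]
Each of the three terms on the right has norm less than $\epsilon$, which contradicts \eqref{E:pig}.
\end{proof}

\end{document}
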